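# Zhelobenko automorphisms without denominators: Weyl group actions on Mickelsson algebras over an arbitrary ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khoroshkin and Ogievetsky constructed a braid group action on localized Mickelsson algebras, for Kac–Moody algebras of finite growth over $\mathbb C$. We show that, after a renormalization, the Weyl group itself acts on the non-localized Mickelsson algebra. This holds for every Kac–Moody algebra, for every symmetrizable quantum group, and after base change to any commutative ring, including positive characteristic and roots of unity. The freeness hypothesis is replaced by a torsion condition. For the localized algebra even this condition is unnecessary. In finite type we use the action to describe the non-localized algebra inside the localized one.

## 1. Introduction

Let an algebra $A$ contain $U(\mathfrak g)$, where $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n$. Its Mickelsson algebra is $S(A)=(A/A\mathfrak n)^{\mathfrak n}$. Inverting the shifted coroots gives the localized Mickelsson algebra $Z(A)$.

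### Known results

1. Khoroshkin and Ogievetsky [KO, §6] proved that the Zhelobenko operators $\check q_i$ are automorphisms of $Z(A)$ satisfying the braid relations. They assume that $\mathfrak g$ is symmetrizable of finite growth over $\mathbb C$ and that $A$ is *admissible*. In particular $A\cong V\otimes U(\mathfrak g)$ for an ad-integrable subspace $V$. They sketch a version for quantum groups with generic parameter. The operators $\check q_i$ have poles and do not preserve $S(A)$. They extend the dynamical Weyl group of [TV, EV].

2. Kalmykov and Safronov [KS] extended the localized statement to all Harish-Chandra bimodules in finite type, classically and for generic $q$.

3. In finite type over $\mathbb C$, Ginzburg and Riche [GR] constructed pole-free renormalizations on intertwiners of universal Verma modules. These satisfy the Weyl group relations and respect composition. They correspond to the Gelfand–Graev action on differential operators on the base affine space; see also [BBP, GK]. I regard the classical finite type case of Theorem 1, for admissible algebras over $\mathbb C$, as essentially due to them.

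### What is new

To my knowledge, the action on $S(A)$ in Theorem 1 is new in each of the following directions:

- for quantum groups, already in finite type and for generic $q$;
- for infinite-dimensional Kac–Moody algebras, with no growth or symmetrizability assumption;
- over arbitrary commutative rings, in particular in characteristic $p$ and at roots of unity of any order.

For $Z(A)$, Theorem 1 removes the assumptions of [KO] on growth, symmetrizability, freeness and characteristic. Theorem 2 is an application to the structure of $S(A)$.

### Method and credit

The $i$-th reflection is induced by an involution of the whole Ore localization $A[f_i^{-1}]$, which is formally conjugation by $f_i^{h_i+1}$. Multiplicativity is then immediate, and a Hartogs-type lemma removes $f_i^{-1}$.

Conjugation by non-integral powers appears in [IM, Ma]. Kuroki [Ku] combined it with the Verma identities to obtain birational Weyl group actions. The comparison of Verma module embeddings in Step 3 of §6 is the idea of [TV, EV]. Our integral form is a variant of Gaitsgory's mixed quantum group (see [Lo]); compare the even forms of [LTV].

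## 2. Setting and results

Let $(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix with Weyl group $W$. Fix dual lattices $X,Y$ of finite rank and elements $\alpha_i\in X$, $h_i\in Y$ with $\langle h_i,\alpha_j\rangle=a_{ij}$. We assume that the $h_i$ form part of a basis of $Y$. The $\alpha_i$ need not be independent. Write $\mu_i=\langle h_i,\mu\rangle$, and choose $\rho\in X$ with all $\rho_i=1$.

We treat two cases together.

**(C)** The matrix is arbitrary and $\Lambda=\mathbb Z$. The algebra $\mathbf U$ is the enveloping algebra over $\mathbb Q$ of the Kac–Moody algebra generated by $E_i,F_i,Y$ with the Chevalley–Serre relations. Put $H=\operatorname{Sym}_{\mathbb Z}Y$, $q=q_i=K_i=\epsilon_i=1$ and $\{x\}_i=x$.

**(Q)** The matrix is symmetrized by positive integers $d_i$, and $\Lambda=\mathbb Z[q^{\pm1}]$. The algebra $\mathbf U$ is the quantum group over $\mathbb Q(q)$ generated by $E_i,F_i,q^y$ $(y\in Y)$, as in [L]. Put $H=\Lambda[q^y:y\in Y]$, $q_i=q^{d_i}$, $K_i=q_i^{h_i}$, $\epsilon_i=q_i-q_i^{-1}$ and $\{x\}_i=q_i^x-q_i^{-x}$.

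Let $\mathbb K=\operatorname{Frac}\Lambda$. Boldface denotes extension of scalars to $\mathbb K$, and $\mathbf U=\mathbf U^-\otimes\mathbf H\otimes\mathbf U^+$ is the triangular decomposition. Put $e_i=\epsilon_iE_i$ and $f_i=\epsilon_iF_i$. When $i$ is fixed we drop it from $E,F,e,f,h,K$, from braces and from Gaussian binomials. Write
$$\{x\}^{\underline r}=\{x\}\{x-1\}\cdots\{x-r+1\}.$$

The coproduct is $\Delta E=E\otimes1+K\otimes E$, $\Delta F=F\otimes K^{-1}+1\otimes F$. The adjoint action $u\mapsto\hat u$ satisfies
$$\hat E a=Ea-KaK^{-1}E,\qquad \hat Fa=[F,a]K,\qquad ua=\sum \hat u_{(1)}(a)\,u_{(2)}.$$
The standard formulas for divided powers [L, 3.1.5, 3.1.9] give, for $s\ge0$,
$$E^{(r)}f^s=\sum_{j=0}^r{s\brack j}f^{s-j}E^{(r-j)}\{h+r-s\}^{\underline j},\tag{1}$$
$$f^sa=\sum_{k=0}^s q_i^{-k(s-k)}\{s\}^{\underline k}\,\hat F^{(k)}(a)\,K^{-k}f^{s-k}.\tag{2}$$

### The integral form

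Let $\mathcal U^\pm$ be the $\Lambda$-algebras generated by the $E_i^{(r)}$ and by the $F_i^{(r)}$ respectively. Let $O$ be the $\Lambda$-algebra generated by the elements $\hat u(f_jK_j)$ with $u\in\mathcal U^-$ and $j\in I$. Set
$$U=O\,H\,\mathcal U^+ .$$
By Lemma 3 this is a subring, and $\mathbb K\otimes U=\mathbf U$.

For orientation: in case (C) and finite type, $O$ is the enveloping ring of the Chevalley lattice in $\mathfrak n_-$. In case (Q), after inverting the $\epsilon_i$ and the $[-a_{ij}]_i!$ for $j\ne i$, the ring $U$ is generated by $E_i^{(r)},F_i,q^y$. Neither description is used below.

### Harish-Chandra algebras

Let $A$ be a torsion-free $\Lambda$-algebra with a homomorphism $U\to A$. A $\Lambda$-submodule $V\subset A$ is *integrable* if it is a sum of adjoint weight spaces with weights in $X$, it is stable under all $\hat E_i^{(r)},\hat F_i^{(r)}$, and all $\hat E_i,\hat F_i$ are locally nilpotent on it.

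We call $A$ a *Harish-Chandra algebra* if it is generated by the image of $U$ and an integrable submodule. Such an algebra is $X$-graded.

For a commutative $\Lambda$-algebra $R$, put $A_R=R\otimes_\Lambda A$ and
$$N=N(A_R)=A_R\Big/\sum_{i,\ r\ge1}A_RE_i^{(r)},\qquad S(A_R)=\{z\in N: E_i^{(r)}z=0\text{ for all } i\text{ and } r\ge1\}.$$
This is the Mickelsson algebra, with product $\bar a\cdot z=az$. Note that $N$ is an $H$-bimodule.

Let $\mathcal D\subset H$ be the multiplicative set generated by the $\{wh_i+k\}_i$ with $w\in W$, $i\in I$, $k\in\mathbb Z$. Moving such a generator past a homogeneous element only changes $k$. Hence $\mathcal D$ is a denominator set, and $\mathcal D$-torsion in our graded modules can be tested on either side. Replacing $A_R$ by $A_R[\mathcal D^{-1}]$ in the definitions gives $N'=N[\mathcal D^{-1}]$ and the algebra $Z(A_R)\subset N'$.

The *dot action* of $s_i$ on $H$ is the substitution $y\mapsto y-\langle y,\alpha_i\rangle(h_i+1)$, made in the exponent in case (Q). It preserves $\mathcal D$.

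We shall use the following condition.

> **(T)** The elements of $\mathcal D$ act injectively on $N$. For all $i\in I$ and $k\in\mathbb Z$, the element $\{h_i+k\}_i$ acts injectively on $N/f_iN$.

**Theorem 1.** *In case (C) or (Q), let $A$ be a Harish-Chandra algebra and $R$ any commutative $\Lambda$-algebra.*

*(a) The group $W$ acts on $Z(A_R)$ by $R$-algebra automorphisms $\sigma_w$, functorially in $A$ and $R$. The map $\sigma_w$ sends weight $\mu$ to weight $w\mu$ and induces the dot action on $H$.*

*(b) If (T) holds, then $S(A_R)$ is a $W$-stable subalgebra of $Z(A_R)$.*

*(c) Condition (T) holds if $A_R$ is a flat right $U_R$-module. In particular, it holds for every $R$ if $A$ is a flat right $U$-module.*

*(d) In case (C), let $A$ be admissible in the sense of [KO], with $T_i=\exp\hat E_i\exp(-\hat F_i)\exp\hat E_i$. For $z\in Z(A)$ of weight $\mu$,*
$$\sigma_{s_i}(z)=\check q_i(z)\,\frac{\Gamma(h_i+1)}{\Gamma(h_i-\mu_i+1)}.$$

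The ratio of Gamma functions is a rational function of $h_i$. In §7 we recover the theorem of [KO] from (a) and (d).

**Examples.**

- An admissible algebra of [KO] is free over $\mathbf U$ (take for $Y$ the coroot lattice), so it is flat over $U$.
- If $V$ is an integrable module algebra that is free over $\Lambda$, the smash product $V\rtimes U$ is free over $U$.
- In finite type, take for $V$ the integral form of the (quantum) coordinate ring of the group. Then $S(A_R)$ is the Hamiltonian reduction of ($q$-)differential operators by the maximal unipotent subgroup. Theorem 1 gives it an action of Gelfand–Graev type for every ring $R$ and, in case (Q), every $q\in R^\times$.

For the second theorem, suppose that $A$ is a $\mathbb K$-algebra and that multiplication $V\otimes\mathbf U\to A$ is bijective for some integrable subspace $V$. Then $N=V\otimes\mathbf U^-\otimes\mathbf H$. The augmentation of $\mathbf U^-$ defines the *leading term* $\kappa:N'\to V\otimes\mathbf H[\mathcal D^{-1}]$.

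**Theorem 2.** *For such an algebra $A$ in finite type, in case (C) or (Q), the algebra $S(A)$ is a free right $\mathbf H$-module and*
$$S(A)=\{z\in Z(A):\ \kappa(\sigma_wz)\in V\otimes\mathbf H\ \text{ for all }w\in W\}.$$

In case (C) the freeness follows from [GR]. The displayed formula is an analogue, for the whole Mickelsson algebra, of the description of $\mathfrak g$-invariants in [KNV].

### Standard results used

Besides the triangular decomposition and the fact that $\mathbf U^-$ is a domain, we use three results in finite type. Each holds in both cases.

- **(F1)** Integrable $\mathbf U$-modules are direct sums of finite-dimensional ones [L, §6.3].
- **(F2)** Consider the Shapovalov pairing $\mathbf U^+_\beta\times\mathbf U^-_{-\beta}\to\mathbf H$, $(u,u')\mapsto uu'\bmod\sum_i\mathbf UE_i$. Up to a unit, its determinant is a product of factors $\{wh_i+\langle wh_i,\rho\rangle-r\}_i$ with $wh_i$ positive and $r\ge1$ [Sh, DK].
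- **(F3)** (Verma identities [L, 39.3.7].) Let $\lambda$ be dominant and let $w=s_{k_m}\cdots s_{k_1}$ be reduced. Put $c_l=\langle h_{k_l},s_{k_{l-1}}\cdots s_{k_1}(\lambda+\rho)\rangle$. Then $f_{k_m}^{c_m}\cdots f_{k_1}^{c_1}$ depends only on $w$ and $\lambda$.

The usual form of (F3) uses divided powers. The two forms are equivalent, because the multiset of pairs $(q_{k_l},c_l)$ does not depend on the reduced word.

## 3. The integral form

**Lemma 3.**

*(a) $U$ is a subring of $\mathbf U$.*

*(b) $UV\subset VU$ for every integrable $V$.*

*(c) Let $a\in O$ and $i\in I$. For $c\gg0$, the elements $\hat F_i^{(k)}(aK_i^{-2c})$ all lie in $U$ and vanish for large $k$.*

*Proof.* Let $H_1=H$ in case (C) and $H_1=\Lambda[K_j^{\pm2}:j\in I]$ in case (Q). Then $O_1=OH_1$ is a ring. We claim that for all $i,j$ and $k\ge1$,
$$\hat F_i^{(k)}H_1\subset O_1,\qquad \hat F_j^{(k)}e_i\in O_1,\qquad \hat E_i^{(k)}(f_jK_j)\in H_1e_i^{k-1}.\tag{3}$$
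By the Leibniz rule, the first inclusion need only be checked on generators. The last two elements vanish for $j\ne i$. In case (C) the claim is now immediate.

In case (Q), put $\delta=K_j^{\pm2}$ and $b=\pm a_{ij}$. Then
$$\hat F(F^lK^l\delta)=(1-q_i^{-2l-2b})F^{l+1}K^{l+1}\delta,\qquad \hat E(E^lK^2)=(1-q_i^{2l+4})E^{l+1}K^2.\tag{4}$$
Also $\hat E(fK)=K^2-1=-\hat Fe$. Iterating (4), and writing $\doteq$ for equality up to a unit of $\Lambda$, we get
$$\hat F^{(k)}\delta\doteq{b+k-1\brack k}(fK)^k\delta,$$
and, for $k\ge2$,
$$\hat F^{(k)}e\doteq(fK)^{k-1}K^2,\qquad \hat E^{(k)}(fK)\doteq e^{k-1}K^2.$$
This proves (3). In particular, $O_1$ is stable under $\widehat{\mathcal U^-}$.

(a) For a weight vector $g$, the commutation rule for divided powers gives
$$\hat E_i^{(r)}\,\widehat{\mathcal U^-}g\subset\sum_{s\le r}\widehat{\mathcal U^-}\,\hat E_i^{(s)}g.\tag{5}$$
Taking $r=1$ and $g=f_jK_j$, we find $\hat E_iO\subset O_1$. Hence $e_iO_1\subset O_1e_i+O_1$, and $C_i=\sum_sO_1e_i^s$ is a ring.

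By (3), the ring $C_i$ is $\widehat{\mathcal U^-}$-stable and contains every $\hat E_i^{(s)}(f_jK_j)$. By (5) and the Leibniz rule, $\hat E_i^{(r)}O\subset C_i$. Therefore $E_i^{(r)}O\subset C_i\,\mathcal U^+\subset U$. So $U$ is stable under left multiplication by $O$, $H$ and $\mathcal U^+$.

(b) For $g=f_jK_j$ we have $\Delta g=g\otimes1+K_j\otimes g$. With $\mathsf S$ the antipode,
$$\Delta(\hat ug)=\sum u_{(1)}g_{(1)}\mathsf S(u_{(3)})\otimes\hat u_{(2)}g_{(2)}.$$
Thus $\Delta O\subset\mathcal U^-H\otimes O$. Also $\Delta(H\mathcal U^+)\subset H\mathcal U^+\otimes H\mathcal U^+$. Now use $uv=\sum\hat u_{(1)}(v)u_{(2)}$.

(c) These elements lie in $O_1$. The elements on which $\hat F_i$ is nilpotent form a graded subalgebra. It contains $F_jK_j$ for $j\ne i$, by the Serre relations. It contains $K_i^{-2}$ and $F_iK_i\cdot K_i^{-2}$, by (4) in case (Q) and trivially in case (C). Since $a$ is a polynomial over $\mathbb K$ in the $F_jK_j$, the claim follows. ∎

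By the triangular decomposition, $M:=N(U)\cong O\otimes H$ as a right $H$-module.

**A torsion-free cover.** Let $A$ be a Harish-Chandra algebra, generated by $U$ and $V$. By the Leibniz rule we may take $V$ to be a subalgebra. Let $\mathbf B=\mathbf V\rtimes\mathbf U$ and $B=VU\subset\mathbf B$. By Lemma 3(b), $B$ is a Harish-Chandra algebra mapping onto $A$. Since $B=VOH+\sum BE_i^{(r)}$, we have
$$N(B)\ \subset\ \mathbf N:=N(\mathbf B)=\mathbf V\otimes\mathbf U^-\otimes\mathbf H,\qquad R\otimes N(B)\twoheadrightarrow N(A_R).\tag{6}$$
As a $\mathbf U$-module, $\mathbf N$ is the tensor product $\mathbf V\otimes\mathbf M$. It follows that each element of $N$ or $N'$ is killed by $E_i^{(r)}$ for $r\gg0$.

## 4. An involution of $A[f^{-1}]$

Fix $i$ and a Harish-Chandra algebra $A$. Let $\Phi$ be the $\mathbb K$-algebra of functions of $t\in\mathbb Z$ generated by $t$ in case (C), and by $q^{\pm t}$ in case (Q). An element of $\Phi$ is determined by its values on any infinite set. For $\varphi\in\Phi$, the element $\varphi(-h-1)\in\mathbf H$ is well defined.

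**Lemma 4.** *The powers of $f$ form a two-sided denominator set in $A$ and in $A_R$. For each $a\in\mathbf A_f:=\mathbf A[f^{-1}]$, the function $t\mapsto f^taf^{-t}$ belongs to $\mathbf A_f\otimes\Phi$.*

*Proof.* Put $D_j(a)=fa-q^jaf$. These operators commute. Each generator of $\mathbf A$ is killed by a product of them, with distinct indices $j$ in case (Q):

- For $v\in V$ we have $\hat f^{\,r}v=\big(\prod_{l<r}D_{-2ld_i}\big)(v)\,K^r$. In case (C) the indices are irrelevant.
- For $F_j$ with $j\neq i$, use the Serre relation.
- The elements $F_i$ and $E_j$ with $j\ne i$ commute with $f$.
- For the generators of $H$ the claim is clear. For $E_i$ use $D_0E_i=-\{h\}$.

The identity $D_{j+k}(ab)=D_j(a)b+q^jaD_k(b)$, with induction on the total number of factors, shows that the elements killed by some product form a subalgebra. Hence every $a$ in $A$, and so every $a$ in $A_R$, satisfies a relation
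$$f^ra+c_1f^{r-1}af+\dots+c_raf^r=0,\qquad c_l\in\Lambda,\ c_r\in\Lambda^\times.$$
This gives both Ore conditions and both reversibility conditions.

Conjugation by $f$ is locally unipotent on the generators in case (C). In case (Q) each generator is a sum of eigenvectors with eigenvalues in $q^{\mathbb Z}$. So the last assertion holds for the generators and for $f^{-1}$, and it is preserved by sums and products. ∎

Note that $A_f\subset\mathbf A_f$ and $(A_R)_f=R\otimes A_f$.

Let $a\in\mathbf A_f$ have weight $\mu$, and put $n=\mu_i$. Write
$$a(t):=f^{t+n}af^{-t}=\sum_la_l\,\varphi_l(t),\qquad\text{and set}\qquad \Sigma_i(a)=\sum_la_l\,\varphi_l(-h-1).\tag{7}$$
Here the $a_l$, and hence $\Sigma_i(a)$, have weight $s_i\mu$.

**Proposition 5.** *The map $\Sigma=\Sigma_i$ is an algebra automorphism with $\Sigma^2=1$. It preserves $A_f$ and acts on $H$ by the dot action of $s_i$. For each $j\in I$ it preserves the left ideal $\sum_{r\ge1}A_fE_j^{(r)}$.*

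*Proof.* Let $b$ have weight $\nu$, and put $m=\nu_i$. Then $(ab)(t)=a(t+m)\,b(t)$. Since $\Sigma(b)$ has $h$-weight $-m$,
$$\varphi(-h-1)\,\Sigma(b)=\Sigma(b)\,\varphi(-h-1+m).$$
Together these give $\Sigma(ab)=\Sigma(a)\Sigma(b)$.

Conjugation by $f^t$ acts on $H$ by the substitution $y\mapsto y+t\langle y,\alpha_i\rangle$. So $\Sigma$ acts on $H$ by the dot action. Consequently $\Sigma^2(a)=\sum\Sigma(a_l)\varphi_l(h+1)$. This is the result of substituting $t=-h-1$ in
$$\sum_lf^{t-n}a_lf^{-t}\varphi_l(-t)=f^{t-n}a(-t)f^{-t}=a.$$
Hence $\Sigma^2=1$.

It remains to compute $\Sigma$ on generators. Clearly $\Sigma(f^{\pm1})=f^{\mp1}$, and $\Sigma(E_j^{(r)})=f^{ra_{ij}}E_j^{(r)}$ for $j\ne i$.

For $E^{(r)}$ with $r\ge1$, use (1) with $s=-t$ and ${s\brack j}=\{s\}^{\underline j}/\{j\}^{\underline j}$. The substitution is then $s=h+1$, which gives
$$\Sigma(E^{(r)})=\sum_{j=0}^{r-1}{r-1\brack j}f^{2r-j}E^{(r-j)}\{h+1\}^{\underline j}.$$
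This lies in $\sum_{s\ge1}A_fE^{(s)}$.

If $v$ is homogeneous of $h$-weight $n$ and $\hat F$ is nilpotent on $v$, then (2) with $s=t+n$ gives
$$\Sigma(v)=\sum_{k\ge0}q_i^{k(n-k+1)}\,\hat F^{(k)}(v)\,f^{n-k}\,\{n-1-h\}^{\underline k}.\tag{8}$$
Thus $\Sigma(V)\subset A_f$. By Lemma 3(c), also $\Sigma(O)\subset A_f$. ∎

For example, if $x$ has $h$-weight $1$ and $\hat F^2x=0$, then $\Sigma(x)=xf-q_i\hat F(x)\{h\}$.

The map $\Sigma_i$ is functorial in $A$. It extends to $(A_R)_f$ and to its localization at $\mathcal D$. It therefore acts on $N_f$ and $N'_f$, and
$$\Sigma_i(ax)=\Sigma_i(a)\Sigma_i(x).$$
Call a vector *$j$-singular* if it is killed by all $E_j^{(r)}$ with $r\ge1$. The map $\Sigma_i$ preserves $j$-singular vectors for every $j$, because $E_j^{(r)}\Sigma_i(z)=\Sigma_i\big(\Sigma_i(E_j^{(r)})z\big)$.

## 5. Removing $f^{-1}$

**Lemma 6.** *Let $P$ be a $U$-module in which each vector is killed by $E^{(r)}$ for $r\gg0$. Suppose that all $\{h+k\}$, $k\in\mathbb Z$, act injectively on $P$.*

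*(a) The element $f$ acts injectively on $P$, so $P\subset P_f$.*

*(b) If all $\{h+k\}$ also act injectively on $P/fP$, then every $i$-singular vector of $P_f$ lies in $P$.*

*Proof.* (a) Suppose $fx=0$ with $x\ne0$. Take $r\ge0$ maximal with $E^{(r)}x\ne0$. By (1),
$$0=E^{(r+1)}fx=\{h-r\}E^{(r)}x,$$
a contradiction.

(b) The quotient $P_f/P$ is filtered by the modules $f^{-s}P/f^{1-s}P$. Each is a copy of $P/fP$ with shifted $H$-action. So all $\{h+k\}$ act injectively on $P_f/P$. If $z$ is $i$-singular and $f^sz\in P$, then (1) gives
$$\{h\}^{\underline s}z=E^{(s)}f^sz\in P.$$
Hence $z\in P$. ∎

The elements $\{h+k\}$ act bijectively on $N'$ and on $fN'$, hence on $N'/fN'$. So Lemma 6 always applies to $N'$. It identifies $Z(A_R)$ with the Mickelsson algebra of $(A_R)_f[\mathcal D^{-1}]$. By Proposition 5, $\Sigma_i$ therefore induces an involutive algebra automorphism $\sigma_i$ of $Z(A_R)$. It has the properties stated in Theorem 1(a) for $w=s_i$.

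Under (T), we have $N\subset N'$ and Lemma 6 applies to $N$. Thus $\sigma_i$ preserves $S(A_R)\subset Z(A_R)$. Parts (a) and (b) of Theorem 1 are now reduced to the braid relations.

**Proof of Theorem 1(c).** Each $wh_i$ is part of a basis of $Y$. So each generator of $\mathcal D$ is a (Laurent) polynomial in one variable of $H$, with invertible leading coefficient. It therefore acts injectively on $C\otimes H$ for every $\Lambda$-module $C$. This applies to
$$M_R=O_R\otimes H\qquad\text{and}\qquad M_R/fM_R=(O_R/fKO_R)\otimes H.$$
By Lemma 6(a), $M_R\subset(M_R)_f$. By the filtration used above, right multiplication by any $\delta\in\mathcal D$ is an injective $U_R$-endomorphism of both $M_R$ and $(M_R)_f/M_R$.

Apply the exact functor $A_R\otimes_{U_R}-$. Since $A_R\otimes_{U_R}(U_R)_f=(A_R)_f$, we find that $N\subset N_f$ and that $\delta$ acts injectively on $N$ and on $N_f/N$. The latter contains $f^{-1}N/N\cong N/fN$. ∎

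## 6. The braid relations

Singular vectors over $R$ need not lift to characteristic zero. We therefore extend $\sigma_i$ to an operator on all of $N'$, where identities can be checked on the cover (6).

Let $\mathbb L=\operatorname{Frac}H$ and $\mathbf N_{\mathbb L}=\mathbf N\otimes_{\mathbf H}\mathbb L$. The constructions of §§4–5 apply to this localization as well.

Consider the rank one extremal projector [AST]
$$\pi_i=\sum_{r\ge0}(-1)^rf^rE^{(r)}\big(\{h+2\}\{h+3\}\cdots\{h+r+1\}\big)^{-1}.$$
It acts on $N'$ and on $\mathbf N_{\mathbb L}$, and it fixes $i$-singular vectors. By (1),
$$Ef^rE^{(r)}=[r+1]f^rE^{(r+1)}+[r]f^{r-1}E^{(r)}\{h+r+1\},$$
so the series $E\pi_i$ telescopes to $0$. Thus the image of $\pi_i$ in $\mathbf N_{\mathbb L}$ is $i$-singular. By (6), the same holds in $N'$.

By Lemma 6, the operator
$$\tau_i=\Sigma_i\pi_i$$
maps $N'$ to itself and $\mathbf N_{\mathbb L}$ to itself. It commutes with the localizations of the maps (6), and it restricts to $\sigma_i$ on $Z(A_R)$. So the next proposition completes the proof of Theorem 1(a),(b).

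**Proposition 7.** *The operators $\tau_i$ satisfy the braid relations on $\mathbf N_{\mathbb L}$, and hence on $N'$.*

*Proof.* Let $J=\{i,j\}$ generate a finite dihedral group with longest element $w_J$. Let $\mathbf U_J$ be the algebra attached to $J$, with the same lattices. Put $\mathbf M_J=\mathbf U_J^-\otimes\mathbb L$, the localized module $N(\mathbf U_J)$. Let $Z_J\subset\mathbf N_{\mathbb L}$ be the common kernel of $E_i$ and $E_j$.

The product $xz$ is well defined for $x\in\mathbf M_J$ and $z\in Z_J$. By Lemma 6, $\Sigma_i$ and $\Sigma_j$ preserve $Z_J$. We must show that the two composites of $\tau$'s, taken along the two reduced words for $w_J$, agree.

*Step 1: the products $xz$ span $\mathbf N_{\mathbb L}$.*

Let $0\ne m\in\mathbf N_{\mathbb L}$. By (F1), only finitely many $\beta\in\mathbb N\alpha_i+\mathbb N\alpha_j$ satisfy $\mathbf U^+_{J,\beta}m\ne0$. Choose one of maximal height, and a basis $(u_a)$ of $\mathbf U^+_{J,\beta}$. Then $u_am\in Z_J$.

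By (F2) there are $x_b\in\mathbf M_J$ of weight $-\beta$ with $u_ax_b=\delta_{ab}$. The vector
$$m'=m-\sum_ax_a(u_am)$$
is killed by $\mathbf U^+_{J,\beta}$. For $\gamma\ne\beta$ of height at least that of $\beta$, the elements of $\mathbf U^+_{J,\gamma}$ act on $m'$ as they do on $m$. Conclude by induction on the maximal height and on the number of weights of that height.

*Step 2: reduction to $Z_J$.*

The map $x\mapsto xz$ commutes with $\pi_k$ for $k\in J$. Hence
$$\tau_k(xz)=\tau_k(x)\,\Sigma_k(z).$$
If $x$ has weight $\nu$, either composite sends $x$ to an element of $\mathbf M_J$ of weight $w_J\nu$. The weights of $\mathbf M_J$ lie in $-\mathbb N\alpha_i-\mathbb N\alpha_j$, and $w_J$ maps this cone to its negative. So both composites kill $xz$ unless $\nu=0$. In that case $xz\in Z_J$.

*Step 3: the relation on $Z_J$.*

Both composites are semilinear for the same automorphism of $\mathbb L$. We may therefore take $z\in Z_J\cap\mathbf N$, of some weight $\mu$. The module $\mathbf N$ satisfies (T), so $\Sigma_i$ and $\Sigma_j$ preserve $Z_J\cap\mathbf N$.

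Let $\lambda\in X$ be such that $\lambda$ and $\lambda+\mu$ are dominant for $J$. Let $M(\lambda)$ be the Verma module for $\mathbf U$ with generator $v_\lambda$, and put
$$P=\mathbf B\otimes_{\mathbf U}M(\lambda)=\mathbf V\otimes M(\lambda).$$
Each $f_k$ acts injectively on $P$, as one sees from the component of largest degree in $M(\lambda)\cong\mathbf U^-$.

If $\xi\in M(\lambda)$ is killed by all $E_l$, $l\in I$, then $z\xi\in P$ is well defined. Let $\xi$ have weight $\nu$, and let $k\in J$ satisfy $\nu_k\ge0$ and $\nu_k+\mu_k\ge0$. The vector $f_k^{\nu_k+1}\xi$ is again killed by all $E_l$, and $-h_k-1$ takes the value $\nu_k+1$ on it. Definition (7) therefore gives
$$\Sigma_k(z)\,f_k^{\nu_k+1}\xi=f_k^{\nu_k+\mu_k+1}\,z\xi.$$
This holds in $P_{f_k}$, hence in $P$.

Iterate along a reduced word $w_J=s_{k_m}\cdots s_{k_1}$. We obtain
$$\Sigma_{k_m}\cdots\Sigma_{k_1}(z)\ f_{[\lambda]}v_\lambda=f_{[\lambda+\mu]}\,zv_\lambda,$$
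where $f_{[\lambda]}$ is the monomial in (F3). Both monomials are independent of the word. So the difference $z'\in\mathbf N$ of the two composites applied to $z$ satisfies $z'f_{[\lambda]}v_\lambda=0$.

Since $\mathbf U^-$ is a domain, $f_{[\lambda]}v_\lambda$ generates a Verma submodule of highest weight $w_J(\lambda+\rho)-\rho$. Thus $z'\in\mathbf V\otimes\mathbf U^-\otimes\mathbf H$ vanishes when $\mathbf H$ is evaluated at this weight. As $\lambda$ varies, these weights are Zariski dense in $\operatorname{Spec}\mathbf H$. Hence $z'=0$. ∎

## 7. Comparison with the Zhelobenko operators

**Proof of Theorem 1(d).** For $a\in A$, the operator of [KO] is
$$\check q_i(\bar a)=\zeta(T_ia),\qquad\text{where}\quad\zeta(v)=\sum_r(-1)^r\hat E^{(r)}(v)\,F^r\,(h^{\underline r})^{-1}.$$
It is extended to $N'$ semilinearly for the dot action. So it suffices to prove
$$\tau_i(\bar a)=\zeta(T_ia)\,\frac{\Gamma(h+1)}{\Gamma(h-n+1)}\tag{9}$$
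for homogeneous $a\in A$ of $h$-weight $n$.

In case (C) the whole algebra $A$ is integrable. We may thus assume that $a=a_k:=\hat F^{(k)}a_0$, where $a_0$ is a highest vector of an irreducible $\mathfrak{sl}_2$-module $L$ of highest weight $m$. Then $n=m-2k$ and $T_ia_k=(-1)^{m-k}a_{m-k}$.

Both sides of (9) are images of vectors in $L\otimes\mathbb Q[F]\otimes\mathbb Q(h)$ given by the same formulas. These vectors are singular of weight $-n$. The equation $Ez=0$ determines a singular vector recursively from its coefficient of $F^0$, so such vectors form a line over $\mathbb Q(h)$. It remains to compare the components along $a_0$.

For $\pi_i(a_k\otimes1)$ this component is
$$(-1)^k\binom mk\,a_0\otimes F^k\big((h+n+2)\cdots(h+n+k+1)\big)^{-1}.$$
By (8), the component of $\tau_i(a_k\otimes1)$ is therefore
$$\binom mk\,a_0\otimes F^{m-k}\big((h-n)^{\underline k}\big)^{-1}.$$
The component of $\zeta(T_ia_k)$ is $\binom mk\,a_0\otimes F^{m-k}(h^{\underline{n+k}})^{-1}$. The ratio is
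$$h^{\underline{n+k}}/(h-n)^{\underline k}=\Gamma(h+1)/\Gamma(h-n+1).\qquad∎$$

Let $\operatorname{Ad}\Gamma(h_i+1)$ denote the automorphism of $Z(A)$ that multiplies an element of weight $\nu$ on the right by $\Gamma(h_i+\nu_i+1)/\Gamma(h_i+1)$. Part (d) says that
$$\check q_i=\operatorname{Ad}\Gamma(h_i+1)\circ\sigma_i.$$
So $\check q_i$ is an automorphism. For a reduced word $w=s_{k_1}\cdots s_{k_m}$ we get
$$\check q_{k_1}\cdots\check q_{k_m}=\prod_{y}\operatorname{Ad}\Gamma\big(y+\langle y,\rho\rangle\big)\circ\sigma_w,$$
where $y$ runs over the positive coroots with $w^{-1}y<0$. The right side depends only on $w$. This recovers the main theorem of [KO].

## 8. Proof of Theorem 2

By (F1), $V$ is a direct sum of finite-dimensional modules. By (8), the $\sigma_w$ preserve the corresponding decomposition of $S(A)$. It suffices to treat the space $S$ of singular vectors in $V\otimes\mathbf M$ for one finite-dimensional summand $V$.

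A vector $z\in V\otimes\mathbf M$ is singular if and only if $(1\otimes u)z=(\mathsf S(u)\otimes1)z$ for all $u\in\mathbf U^+$. For a singular vector, therefore,
$$\kappa\big((1\otimes u)z\big)=\mathsf S(u)\,\kappa(z)\qquad(u\in\mathbf U^+).\tag{10}$$
Over any localization of $\mathbf H$ in which the Shapovalov determinants are units, $\mathbf M$ becomes the graded dual of $\mathbf U^+$. Then (10) has exactly one solution $z$ with a prescribed leading term, and that solution is singular.

Applying this over $\mathbb L$ shows that $\kappa$ is injective on $S\otimes\mathbb L$. In particular $S$ is finitely generated over $\mathbf H$.

Call a maximal ideal $\mathfrak m\subset\mathbf H$ *good* if it contains none of the factors in (F2). For a good ideal,
$$\kappa:S_{\mathfrak m}\xrightarrow{\ \sim\ }V\otimes\mathbf H_{\mathfrak m}.\tag{11}$$

We claim that every $W$-orbit of maximal ideals contains a good one. Given $\mathfrak m$, define $\lambda\in X\otimes\mathbb Q$ as follows.

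- In case (C), choose a $\mathbb Q$-linear map $\ell:\mathbf H/\mathfrak m\to\mathbb Q$ with $\ell(1)=1$, and put $\lambda(y)=\ell(y)$.
- In case (Q), choose a group homomorphism $\ell:(\mathbf H/\mathfrak m)^\times\to\mathbb Q$ with $\ell(q)=1$, and put $\lambda(y)=\ell(q^y)$.

If $\mathfrak m$ contains a factor from (F2), then $\lambda+\rho$ is positive on some positive coroot. Replacing $\mathfrak m$ by $\sigma_w\mathfrak m$, and transporting $\ell$, replaces $\lambda+\rho$ by $w(\lambda+\rho)$. Choosing $w$ to make this weight antidominant proves the claim.

By Theorem 1, $\sigma_w$ maps $S_{\mathfrak m}$ semilinearly onto $S_{\sigma_w\mathfrak m}$. So (11) shows that $S$ is locally free. Finitely generated projective modules over a polynomial or Laurent polynomial ring over a field are free (Quillen, Suslin, Swan; see [Lam]). Hence $S$ is free.

Finally, let $z\in S\otimes\mathbb L$ satisfy $\kappa(\sigma_wz)\in V\otimes\mathbf H$ for all $w$. Given $\mathfrak m$, choose $w$ with $\sigma_w\mathfrak m$ good. By (11), $\sigma_wz\in S_{\sigma_w\mathfrak m}$, so $z\in S_{\mathfrak m}$. Hence $z\in\bigcap_{\mathfrak m}S_{\mathfrak m}=S$. The reverse inclusion follows from Theorem 1(b). ∎

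## 9. The hypotheses cannot be omitted

All three examples are in case (C) and in rank one.

**Some condition is needed in Theorem 1(b).** Let $A=\mathbb Q$ be the trivial quotient of $\mathbf U$. Then $S(A)=\mathbb Q$, and $h=0$ in it. No automorphism sends $h$ to $-h-2$.

**The second half of (T) is needed.** Let $A^+=\mathbf U\oplus(\mathfrak g\otimes\mathbf U)$ be the square-zero extension of $\mathbf U=U(\mathfrak{sl}_2)$ by the free Harish-Chandra bimodule on the adjoint representation. Let
$$A=\mathbf U\oplus\ker\big(\mathfrak g\otimes\mathbf U\xrightarrow{\ \text{mult}\ }\mathbf U\big)\subset A^+.$$
Right multiplication by $E$ is injective on $A^+/A\cong\mathfrak g\mathbf U$. So $N(A)\subset N(A^+)$, with quotient $\mathfrak g\mathbf U/\mathfrak g\mathbf UE$. In particular $N(A)$ has no $\mathcal D$-torsion.

The element $z=E\otimes1\in S(A^+)$ is not in $N(A)$, since $E\notin\mathfrak g\mathbf UE$. By (8),
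$$\sigma z=E\otimes F^2+h\otimes F(h-1)-F\otimes h(h-1).$$
This multiplies to $F^2E\in\mathfrak g\mathbf UE$. Thus $\sigma z\in S(A)$, but $\sigma(\sigma z)=z\notin S(A)$.

**The assumption on the coroots is needed.** Suppose $h\in2Y$, as for $PGL_2$. Take $A=U$ and $R=\mathbb F_2$. Then the class of $F$ is a nonzero element of $S(A_R)$ of weight $-\alpha$, while $S(A_R)$ has no element of weight $\alpha$.
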